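\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{$D$-term, mechanical stability and flavor ordering of the baryon octet in holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
All three gravitational form factors of the baryon octet are derived in a hard-wall holographic QCD model with broken SU(3) flavor symmetry.
The wall is stabilized by a backreacting dilaton, in a way that preserves the baryon masses and wave functions of the model of Liu, Nakajima, Abuki and Watanabe.
We express $D(Q^2)$ as an overlap integral, whose kernel is found in closed form for an exponential dilaton potential.
For a class of backgrounds that includes strong backreaction, and for arbitrary quark masses, we prove that $-D(Q^2)$ is completely monotonic.
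Every octet baryon therefore has a negative $D$-term, and its shear and radial forces are positive at all distances.
We also prove that a heavier member of the octet has a larger $A(Q^2)$ at every $Q^2>0$, and a smaller gravitational radius, whenever the strange quark mass and condensate are at least as large as the light ones.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:1}

Quantum chromodynamics (QCD) binds quarks and gluons into hadrons at distances where perturbation theory fails.
How mass and stress are distributed in these bound states is described by the matrix elements of the energy-momentum tensor (EMT).
For a spin-$\frac12$ baryon they contain three gravitational form factors (GFFs), $A$, $B$ and $D$.
Poincar\'e symmetry fixes $A(0)=1$ and $B(0)=0$.
It does not fix the $D$-term $D(0)$, nor the pressure $p(r)$ and shear force $s(r)$ that are obtained from $D(Q^2)$~\cite{Polyakov:2002yz,Polyakov:2018zvc}.

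Lattice QCD and dispersion relations both give a negative $D$-term for the nucleon~\cite{Hackett,Cao}.
The stronger local conditions $p+\frac23 s>0$ and $s>0$ have been proposed as criteria of mechanical stability~\cite{Perevalova,Polyakov:2018zvc}.
None of these signs follows from general principles, and the hydrogen atom, for example, has a positive $D$-term~\cite{JiLiu}.
In models of baryons they are usually checked numerically for a given parameter set.

Hyperons show how these properties respond to the quark mass.
Their GFFs have been computed with light-cone sum rules~\cite{Ozdem}, in the chiral quark-soliton model~\cite{Won}, and recently in a quark-diquark model~\cite{Qiu}.

In holographic QCD the EMT is dual to the five-dimensional metric.
Its tensor fluctuation determines $A$ and $B$~\cite{AbidinCarlson}, while $D$ also requires the scalar fluctuations.
The nucleon $D$ form factor has been studied in the soft-wall model~\cite{MamoZahed} and in the Sakai--Sugimoto model~\cite{Fujita,Sugimoto}.
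The calculation closest to ours is that of Hippel\"ainen, Jokela and J\"arvinen~\cite{HJJ}.
They coupled bulk Dirac fermions covariantly to an Einstein--dilaton background and obtained a finite gluonic $D$-term of the proton, which they evaluated numerically.
That model has no chiral scalar, and hence no quark masses or hyperons.
Flavor has been included for mesons~\cite{HJJpion,LiuD}.
For glueballs, Mamo proved that the tensor and scalar overlaps of an effective model are separately completely monotonic~\cite{Mamo}.
As he points out, this leaves the sign of $D$ and of the stresses open, because $D$ involves their difference.

The octet was treated holographically by Liu, Nakajima, Abuki and Watanabe~\cite{LNAW}, who extended the two-spinor hard-wall model~\cite{Hong} to three flavors.
They fitted the masses, computed $A(Q^2)$, and observed at their best-fit point that the gravitational radius decreases from $N$ to $\Lambda$, $\Sigma$ and $\Xi$.
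They left the $D$-term as an open problem.

In this paper we solve that problem.
We add a dilaton that stabilizes the wall without changing the baryon spectrum, and we compute the full scalar response, including that of the chiral scalar.
The result for $-D(Q^2)$ can be arranged as a sum of three terms, each of which is completely monotonic.
This proves $D<0$ and both local criteria for every member of the octet.
To our knowledge, this is the first holographic derivation of the hyperon $D$ form factors, and the first proof of these criteria for a holographic baryon.
We also show that the ordering found in ref.~\cite{LNAW} holds for the whole function $A(Q^2)$ and does not depend on the fit.
All results are analytic.

Section~\ref{sec:2} defines the model, and section~\ref{sec:3} derives the GFFs.
Section~\ref{sec:4} gives the ordering and positivity results, followed by an exactly solvable case and the limit of weak backreaction.
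We conclude in section~\ref{sec:5}.
The two appendices contain the comparison arguments for the baryon wave functions and for the propagators.

\section{Baryon octet in the dynamical hard-wall model}
\label{sec:2}

We use the mostly plus signature and $\Gamma^A=(\gamma^\mu,-i\gamma^5)$, with $\{\Gamma^A,\Gamma^B\}=-2\eta^{AB}$.
A prime on a function of $z$ denotes $\partial_z$, and a subscript $0$ denotes its value at the infrared wall $z=z_0$.

The gravitational sector is
\begin{equation}
S_g=\frac{1}{2\kappa^2}\int d^5x\sqrt{-g}\,\big[R-(\partial\phi)^2-2V(\phi)\big]+\text{boundary terms}.
\end{equation}
Its background is $ds^2=a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, with $0<z\le z_0$.
In terms of $\ell=-a/a'$ and $\eps=1-\ell'$, the Einstein equations read
\begin{equation}
\phi'^2=\frac{3\eps}{\ell^2},\qquad V=-\frac{3(4-\eps)}{2a^2\ell^2}.
\label{bg}
\end{equation}
Thus $\eps=\frac13(d\phi/d\ln a)^2$ measures the backreaction, and AdS$_5$ corresponds to $\eps=0$.
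We specify the model by the function $\eps(z)$, with $\ell(0)=0$, and read $V(\phi)$ from eq.~\eqref{bg}.
It is convenient to define
\begin{equation}
\beps(z)=\frac1z\int_0^z\eps\,dy,\qquad \lambda(z)=\frac{\ell}{z}=1-\beps,\qquad k(z)=\frac{z\eps'}{\eps}.
\end{equation}
We assume throughout that $\eps$ is smooth on $(0,z_0]$ and that
\begin{equation}
\eps>0,\qquad 0\le k\le2,\qquad \lambda_0>0 .
\label{class}
\end{equation}
Since $\eps(z)(y/z)^2\le\eps(y)\le\eps(z)$ for $y\le z$, it follows that
\begin{equation}
\beps\le\eps\le3\beps,\qquad \beps'=\frac{\eps-\beps}{z}\ge0,\qquad 0<\lambda<1 .
\label{ineq}
\end{equation}
No smallness of $\eps$ is required.
The class contains the asymptotically AdS flows $\eps\propto z^{8-2\Delta}$, driven by an operator of dimension $3\le\Delta<4$.
It also contains constant $\eps<1$, for which $V$ is exponential~\cite{Chamblin}.

The wall carries the tension required by the junction condition, and a stiff potential that pins $\phi$ to its background value.
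This is the standard way to stabilize its position~\cite{GW,DFGK,CGK}.

The flavor fields are probes, as in ref.~\cite{LNAW}.
We couple them to the metric $\hat g=\Omega(\phi)^2g$, where $\Omega=1/(za)$ on the background.
This defines a function of $\phi$ because $\phi(z)$ is monotonic.
The background value of $\hat g$ is then exactly AdS$_5$, like the string-frame metric of the dynamical soft wall~\cite{Batell}.

The chiral scalar $X=\frac12\,\mathrm{diag}(v_q,v_q,v_s)$ obeys $(\hat\Box+3)X=0$, with the background~\cite{Erlich}
\begin{equation}
v_i(z)=m_iz+\sigma_iz^3,\qquad i=q,s .
\end{equation}
A stiff wall potential also pins the $v_i(z_0)$, and these two values fix the condensates $\sigma_i$.
In each baryon channel the action reduces to~\cite{Hong,LNAW}
\begin{equation}
S_B=\int d^5x\sqrt{-\hat g}\,\Big[\sum_{l=1}^2\bar B_l\,i\Gamma^A\hat e_A^M\nabla_MB_l-m_5(\bar B_1B_1-\bar B_2B_2)-\frac v2(\bar B_1B_2+\bar B_2B_1)\Big],
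\label{SB}
\end{equation}
with symmetrized derivatives.
The four Yukawa profiles of ref.~\cite{LNAW} can be written as
\begin{equation}
v=(3c_2-c_1)v_q+y_B(v_s-v_q),\qquad
(y_N,y_\Lambda,y_\Sigma,y_\Xi)=\Big(0,\;c_2+\frac{c_1}{3},\;c_2-c_1,\;2c_2\Big).
\label{yB}
\end{equation}
We set
\begin{equation}
w(z)=\frac{v}{2z}=\alpha+\beta z^2,\qquad \mu(z)=\frac{m_5}{z},
\end{equation}
so that $\alpha$ is linear in the quark masses and $\beta$ in the condensates.
We assume that in each channel
\begin{equation}
\alpha\ge0,\qquad\beta>0,\qquad \tfrac12\le m_5\le\tfrac52 .
\label{range}
\end{equation}
This includes the fit of ref.~\cite{LNAW}, which has $m_5=\frac32$, and the value $m_5=\frac52$ appropriate to a three-quark operator of canonical dimension.

An even-parity mode of mass $M$ is $B_1=z^2(F\psi_++G\psi_-)$ and $B_2=z^2(F\psi_--G\psi_+)$, where $\gamma^5\psi_\pm(x)=\pm\psi_\pm(x)$.
The real profiles obey
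\begin{equation}
F'=\mu F-(M+w)G,\qquad G'=-\mu G+(M-w)F,\qquad G(z_0)=0,
\label{dirac}
\end{equation}
with $F\sim z^{m_5}$ at small $z$.
These are the equations of ref.~\cite{LNAW}, with $f_{1L}=z^2F$ and $f_{1R}=z^2G$.
The mass fit of that work is therefore unchanged for any $\eps(z)$.

We write $(F,G)=\sqrt\rho\,(\cos\theta,\sin\theta)$, normalize $\int_0^{z_0}\rho\,dz=1$, and define $\av f=\int_0^{z_0}\rho f\,dz$.
With $c=\cos2\theta$, eq.~\eqref{dirac} becomes
\begin{equation}
\theta'=M-U,\qquad \frac{\rho'}{2\rho}=\mu c-w\sin2\theta,\qquad U=wc+\mu\sin2\theta .
\label{polar}
\end{equation}
Differentiating gives $(\rho\theta')'=-\rho(\mu'\sin2\theta+w'c)$, and hence the local virial identity
\begin{equation}
(z\rho\theta')'=\rho\,\big[M-(\alpha+3\beta z^2)c\big].
\label{virial}
\end{equation}
We consider the lightest even-parity state in each channel.
Appendix~\ref{app:A} shows that it satisfies
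\begin{equation}
M>\alpha,\qquad 0<c\le1 .
\label{ground}
\end{equation}

\section{Gravitational form factors}
\label{sec:3}

With $P=(p_1+p_2)/2$, $q=p_2-p_1$ and $Q^2=q^2\ge0$, the matrix element of the EMT is
\begin{equation}
\langle p_2|T^{\mu\nu}|p_1\rangle=\bar u_2\Big[(A+B)\,\gamma^{(\mu}P^{\nu)}-B\,\frac{P^\mu P^\nu}{M}+D\,\frac{q^\mu q^\nu-\eta^{\mu\nu}Q^2}{4M}\Big]u_1 .
\end{equation}
At tree level it follows from the first variation of $S_B$ on the linearized bulk solution with boundary metric $\eta_{\mu\nu}+h_{\mu\nu}$.
All scalar sources are held fixed, and the variation is identified with $\frac12\int h_{\mu\nu}\langle T^{\mu\nu}\rangle$.
The spin connection does not contribute at this order when the vielbein perturbation is symmetric.

A transverse-traceless source propagates with the profile $\cH(Q,z)$, where
\begin{equation}
(a^3\cH')'=Q^2a^3\cH,\qquad \cH|_{z=0}=1,\qquad\cH'|_{z_0}=0 .
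\label{H}
\end{equation}
It couples only to the four-dimensional kinetic term, so that~\cite{AbidinCarlson}
\begin{equation}
A(Q^2)=\av{\cH},\qquad B(Q^2)=0 .
\label{A}
\end{equation}
For $\eps\to0$ this is the form factor of ref.~\cite{LNAW}, normalized to $A(0)=1$.
Writing the trace of the matrix element as $-\Theta(Q^2)\,\bar u_2u_1$, we then have
\begin{equation}
D(Q^2)=-\frac{4M}{3Q^2}\big[MA(Q^2)-\Theta(Q^2)\big].
\label{trace}
\end{equation}

To find $\Theta$ we apply a Weyl source $h_{\mu\nu}=2\eta_{\mu\nu}e^{-iqx}$.
In the gauge $\delta\phi=0$ the wall stays at $z_0$, and
\begin{equation}
ds^2=a^2\big[(1+2\zeta)\eta_{\mu\nu}dx^\mu dx^\nu+2\partial_\mu\chi\,dx^\mu dz+(1+2\Phi)dz^2\big].
\end{equation}
The metric $\hat g$ has the same form with $a$ replaced by $1/z$.
We drop the common plane wave from now on.
The momentum constraint, the Hamiltonian constraint and the traceless Einstein equation are, respectively~\cite{KiritsisNitti,HJJ},
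\begin{equation}
\Phi=-\ell\zeta',\qquad Q^2\chi=-Q^2\ell\zeta-\eps\zeta',\qquad \chi'-\frac{3\chi}{\ell}=\Phi+2\zeta .
\label{constraints}
\end{equation}
By the first equation, the perturbation of the extrinsic curvature of a slice is $\delta K^\mu{}_\nu=-\partial^\mu\partial_\nu\chi/a$.
The junction condition at the wall therefore reduces to $\chi_0=0$.
Eliminating $\Phi$ and $\chi$ gives
\begin{equation}
(a^3\eps\zeta')'=Q^2a^3\eps\zeta,\qquad \zeta|_{z=0}=1,\qquad (\eps\zeta'+Q^2\ell\zeta)|_{z_0}=0 .
\label{zeta}
\end{equation}
We shall use the first integral
\begin{equation}
j\equiv-\frac{\zeta'}{Q^2}=\frac{1}{a^3\eps}\Big[a_0^3\ell_0\zeta_0+\int_z^{z_0}a^3\eps\,\zeta\,dy\Big],
\qquad j'=-\zeta+\Big(\frac3\lambda-k\Big)\frac jz .
\label{j}
\end{equation}

The chiral scalar also responds to the source.
Although it is a probe, its response contributes to $\Theta$ at the same order as the metric.
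Linearizing $(\hat\Box+3)v=0$ with $v=2z(w+\delta w)$ gives
\begin{equation}
\cL\,\delta w=\frac{(zw)'}{z}\big(4\zeta'-\Phi'+Q^2\chi\big)+\frac{6w\Phi}{z^2},
\qquad \cL\equiv-\partial_z^2+\frac1z\partial_z+Q^2 .
\end{equation}
Here $\delta w=0$ at both ends, because the quark masses and the wall values are fixed.
By eqs.~\eqref{constraints} and \eqref{j}, the bracket equals $(8-2\eps-\lambda k)\zeta'$, so that
\begin{equation}
\cL\,\delta w=-\frac{Q^2j}{z}\Big[(\alpha+3\beta z^2)(8-2\eps-\lambda k)-6\lambda(\alpha+\beta z^2)\Big].
\label{dw}
\end{equation}

We now insert the baryon mode into eq.~\eqref{SB}.
The shift $\partial_\mu\chi$ couples to two structures.
One is proportional to $q\cdot P=0$.
The other contains the Wronskian of the initial and final profiles of equal chirality, which vanishes for an elastic matrix element.
The remaining terms are
\begin{equation}
S_B=\int d^4x\,dz\,\rho\,\Big\{(1+3\zeta+\Phi)\,\frac i2\bar\psi\gamma^\mu\overleftrightarrow{\partial}_{\!\mu}\psi-\big[(1+4\zeta)\theta'+(1+4\zeta+\Phi)U+c\,\delta w\big]\bar\psi\psi\Big\}.
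\end{equation}
On shell the kinetic bilinear equals $M\bar\psi\psi$.
Using $\theta'+U=M$, we obtain
\begin{equation}
\Theta(Q^2)=\av{M\zeta-\theta'\Phi+c\,\delta w}.
\label{Theta}
\end{equation}
At $Q^2=0$ we have $\zeta=1$ and $\Phi=\delta w=0$.
The trace sum rule $\Theta(0)=M$ thus holds without being imposed.

The sign of $D$ cannot be read from eq.~\eqref{Theta}.
Indeed, $\theta$ vanishes at both ends of the interval, so $\theta'$ changes sign.
To remove this difficulty we introduce
\begin{equation}
d_1=\frac{\cH-\zeta}{Q^2},\qquad d_2=\int_z^{z_0}\lambda j\,dy,\qquad d_3=-\frac{\delta w}{Q^2}-3\beta z^2d_2 .
\label{d}
\end{equation}
Since $\Phi=-Q^2zd_2'$, an integration by parts with eq.~\eqref{virial} gives
\begin{equation}
\av{\theta'\Phi}=Q^2\av{\big[M-(\alpha+3\beta z^2)c\big]d_2}.
\end{equation}
The boundary terms vanish because $z\rho\theta'\to0$ at $z=0$ and $d_2=0$ at $z_0$.
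Eqs.~\eqref{trace} and \eqref{Theta} then yield our central formula,
\begin{equation}
D(Q^2)=-\frac{4M}{3}\av{\,M\,d_1+(M-\alpha c)\,d_2+c\,d_3\,}.
\label{D}
\end{equation}

It remains to characterize $d_1$ and $d_3$.
Subtracting eq.~\eqref{zeta} from eq.~\eqref{H} gives
\begin{equation}
-d_1''+\frac3\ell d_1'+Q^2d_1=\frac{k}{z}\,j,\qquad d_1|_{z=0}=0,\qquad d_1'|_{z_0}=j_0 .
\label{d1}
\end{equation}
From $d_2'=-\lambda j$, $\lambda'=-\beps'$ and eq.~\eqref{j} we find
\begin{align}
\cL(z^2d_2)&=z\,j\,(3+3\lambda+\beps-\eps-\lambda k)-z^2(\lambda\zeta-Q^2d_2),\\
\lambda\zeta-Q^2d_2&=\lambda_0\zeta_0+\int_z^{z_0}\beps'\zeta\,dy .
\end{align}
Combining these with eq.~\eqref{dw} shows that $d_3$ vanishes at both ends and obeys $\cL d_3=\mathcal J$, where
\begin{equation}
\mathcal J=\frac{\alpha j}{z}\big[(2-\lambda k)+2(3\beps-\eps)\big]+3\beta z\,(4\beps-\eps)\,j+3\beta z^2\Big[\lambda_0\zeta_0+\int_z^{z_0}\beps'\zeta\,dy\Big].
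\label{J}
\end{equation}
The solution is $d_3=\int_0^{z_0}\mathcal G(z,y)\mathcal J(y)\,dy/y$, with
\begin{equation}
\mathcal G(z,y)=z_<z_>\,I_1(Qz_<)\Big[K_1(Qz_>)-\frac{K_1(Qz_0)}{I_1(Qz_0)}I_1(Qz_>)\Big],
\label{G}
\end{equation}
where $z_<$ and $z_>$ are the smaller and the larger of $z$ and $y$.

All three functions are finite at $Q^2=0$.
There $\zeta=1$ in eqs.~\eqref{j} and \eqref{J}, and
\begin{equation}
d_1'=j-\frac1{a^3}\int_z^{z_0}a^3dy,\qquad \mathcal G=\frac{z_<^2}{2}\Big(1-\frac{z_>^2}{z_0^2}\Big).
\label{forward}
\end{equation}
Given the baryon wave function, the $D$-term is thus reduced to quadratures.

\section{Analytic results}
\label{sec:4}

We begin with the flavor dependence of $A(Q^2)$ and of the radius $\langle r_G^2\rangle=-6\,dA/dQ^2|_{Q^2=0}$.

\medskip\noindent
\textit{Suppose that $m_s\ge m_q$ and $\sigma_s\ge\sigma_q$.
If the model masses satisfy $M_N<M_\Lambda<M_\Sigma<M_\Xi$, then for every $Q^2>0$}
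\begin{gather}
A_N(Q^2)<A_\Lambda(Q^2)<A_\Sigma(Q^2)<A_\Xi(Q^2),\label{order}\\
\langle r_G^2\rangle_N>\langle r_G^2\rangle_\Lambda>\langle r_G^2\rangle_\Sigma>\langle r_G^2\rangle_\Xi .\label{orderr}
\end{gather}
\textit{This holds for all parameters in the range \eqref{range}, on every background \eqref{class} and on the AdS background of ref.~\cite{LNAW}.}
\medskip

Let a dot denote $\partial/\partial\alpha$ or $\partial/\partial\beta$.
In appendix~\ref{app:A} we prove that, in both cases,
\begin{equation}
\dot M>0,\qquad \partial_z(\dot\rho/\rho)<0\quad\text{for }0<z<z_0 .
\label{MLR}
\end{equation}
Since $\int\dot\rho\,dz=0$, any fixed, strictly decreasing function $f$ satisfies
\begin{equation}
\int\dot\rho f\,dz=\frac12\iint\rho(z)\rho(y)\,\big[f(z)-f(y)\big]\Big[\frac{\dot\rho}{\rho}(z)-\frac{\dot\rho}{\rho}(y)\Big]dz\,dy>0 .
\end{equation}
Integrating eq.~\eqref{H} from the wall shows that $\cH$ for $Q^2>0$, and $\partial\cH/\partial Q^2$ at $Q^2=0$, are such functions.
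Hence $M$ and $A$ increase with $\alpha$ and with $\beta$, while $\langle r_G^2\rangle$ decreases.

By eq.~\eqref{yB}, the four baryons lie on one straight line in the $(\alpha,\beta)$ plane.
Its direction $(m_s-m_q,\sigma_s-\sigma_q)$ has nonnegative components, and the segment joining the baryons stays in the range \eqref{range}.
The order of the masses is therefore the order of the $y_B$, which proves eqs.~\eqref{order} and \eqref{orderr}.

The radii $0.488$, $0.470$, $0.461$ and $0.446$~fm of ref.~\cite{LNAW} are an instance of eq.~\eqref{orderr}.
The assumption on the condensates cannot be dropped.
At $\beta=0$ and $\alpha>0$ the ground state is $F\propto z^{m_5}$, $G=0$, $M=\alpha$.
There $\partial A/\partial\alpha=0$, whereas eqs.~\eqref{var} and \eqref{Ldot} give $\partial A/\partial\beta>0$.
For small $\beta$, a slightly smaller strange condensate can thus reverse the order of the form factors while keeping that of the masses.

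We turn to $D(Q^2)$.
A function is called completely monotonic if $(-\partial/\partial Q^2)^Nf\ge0$ for all $N\ge0$ and $Q^2>0$.

\medskip\noindent
\textit{On every background \eqref{class}, and for all parameters in the range \eqref{range}, the function $-D(Q^2)$ of each octet baryon is finite at $Q^2=0$, strictly positive and completely monotonic.}
\medskip

Complete monotonicity is preserved by sums and integrals with nonnegative weights that do not depend on $Q^2$.
Appendix~\ref{app:B} shows that it also passes from the sources of our boundary value problems to their solutions.
We apply these two facts in turn.
\begin{enumerate}
\item By eq.~\eqref{zeta}, $\zeta$ is completely monotonic at each $z$. It is also strictly positive.
\item By eq.~\eqref{j}, the same is true of $j$, and hence of $d_2$ for $z<z_0$.
\item Both sources in eq.~\eqref{d1} are nonnegative multiples of $j$, so $d_1$ is completely monotonic.
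\item Every coefficient of $j$ and $\zeta$ in eq.~\eqref{J} is nonnegative by eqs.~\eqref{class} and \eqref{ineq}. Thus $\mathcal J$ is completely monotonic, and so is $d_3$.
\item The weights $M$, $M-\alpha c$ and $c$ in eq.~\eqref{D} are positive by eq.~\eqref{ground}.
\end{enumerate}
This proves the statement, together with the bound $-D\ge\frac43M(M-\alpha)\av{d_2}>0$.

The mechanical properties now follow.
Bernstein's theorem states that a completely monotonic function is the Laplace transform of a positive measure~\cite{Widder}.
Therefore
\begin{equation}
D(Q^2)=-\int_0^\infty e^{-\tau Q^2}\,d\omega(\tau),
\end{equation}
where $\omega$ has finite, nonzero total weight $-D(0)$.
It has no weight at $\tau=0$, because $D\to0$ at large $Q^2$.
Indeed, $d_1$ and $d_2$ are at most $1/Q^2$, and $\av{cd_3}\to0$ by dominated convergence, since $\mathcal G$ decreases to zero and $\mathcal J$ does not increase.

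Let $\tilde D(r)$ be the three-dimensional Fourier transform of $D$.
The Breit-frame distributions are defined by~\cite{Polyakov:2018zvc}
\begin{equation}
s(r)=-\frac{r}{4M}\frac{d}{dr}\Big(\frac1r\frac{d\tilde D}{dr}\Big),\qquad p(r)=\frac{1}{6Mr^2}\frac{d}{dr}\Big(r^2\frac{d\tilde D}{dr}\Big).
\end{equation}
The transform of $e^{-\tau Q^2}$ is the Gaussian $g_\tau(r)=(4\pi\tau)^{-3/2}e^{-r^2/4\tau}$.
For every $r>0$ we therefore obtain
\begin{equation}
s(r)=\frac{r^2}{16M}\int\frac{g_\tau(r)}{\tau^2}\,d\omega>0,\qquad
p(r)+\frac23s(r)=\frac1{4M}\int\frac{g_\tau(r)}{\tau}\,d\omega>0 .
\label{stability}
\end{equation}
Both local criteria hold, and the radial force decreases monotonically with $r$.

The sign of $D(0)$ also orders the three radii of each baryon.
The mass radius is $\langle r_G^2\rangle-3D(0)/2M^2$ and the scalar radius is $\langle r_G^2\rangle-9D(0)/2M^2$, both squared.
The scalar radius is thus the largest and the gravitational radius the smallest.

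For constant $\eps$ the kernel of eq.~\eqref{D} can be written in closed form at any strength of the backreaction.
Put $\eps=n/(n+3)$ with $n>0$, and $\nu=2+n/2$.
Then $a^3\propto z^{-3-n}$, and the sources are defined in the frame $\hat g$, as usual for such backgrounds~\cite{Kanitscheider}.
Eqs.~\eqref{H} and \eqref{zeta} are solved by
\begin{gather}
\cH=\frac{2}{\Gamma(\nu)}\Big(\frac{Qz}{2}\Big)^{\nu}\Big[K_\nu(Qz)+\frac{K_{\nu-1}(Qz_0)}{I_{\nu-1}(Qz_0)}I_\nu(Qz)\Big],\\
\zeta=\cH-(\cH_0-\zeta_0)\frac{z^\nu I_\nu(Qz)}{z_0^\nu I_\nu(Qz_0)},\qquad
\zeta_0=\frac{n\,\cH_0}{n+3Qz_0I_\nu(Qz_0)/I_{\nu-1}(Qz_0)} .
\end{gather}
The solutions of $\cL f=0$ with boundary values $(0,1)$ and $(1,0)$ at $z=(0,z_0)$ are
\begin{equation}
\mathcal U=\frac{zI_1(Qz)}{z_0I_1(Qz_0)},\qquad \mathcal V=QzK_1(Qz)-Qz_0K_1(Qz_0)\,\mathcal U .
\end{equation}
Using $\cL\zeta=(n+2)Q^2j/z$, $\cL(z^2\zeta)=(n+6)Q^2zj$ and $\cL z^2=Q^2z^2$, we find
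\begin{gather}
Q^2d_2=\frac{3(\zeta-\zeta_0)}{n+3},\qquad Q^2d_3=\mathcal P(z)-\mathcal P(0)\,\mathcal V-\mathcal P(z_0)\,\mathcal U,\\
\mathcal P(z)=\frac{6(n+1)\,\alpha\,\zeta}{(n+2)(n+3)}+\frac{9\beta z^2}{n+3}\Big(\frac{n\,\zeta}{n+6}+\zeta_0\Big).
\end{gather}
A single new number $n$ then determines the GFFs of the whole octet.

At large $Q$ the overlap integrals are dominated by $z\sim1/Q$.
For $m_5=\frac32$ we have $\rho\propto z^3$ and $c\to1$ in that region.
The integral $\int_0^\infty x^{3+\nu}K_\nu(x)\,dx=2^{\nu+2}\Gamma(\nu+2)$ then gives $A\propto Q^{-4}$ and
\begin{equation}
\lim_{Q^2\to\infty}\frac{Q^2D}{A}=-\frac{4M}{n+3}\Big[M-\alpha+\frac{2(n+1)(n+8)}{(n+4)(n+6)}\,\alpha\Big].
\end{equation}
The resulting behavior $D\propto Q^{-6}$ agrees, up to logarithms, with the power counting of perturbative QCD~\cite{Tong}.

Finally we take the limit in which the geometry returns to that of ref.~\cite{LNAW}.
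We scale $\eps(z)$ by an overall factor $t\to0$.
At $Q^2=0$, eq.~\eqref{j} gives $j=z^3/(z_0^2\eps)+O(t^0)$.
Define
\begin{equation}
f(z)=\int_z^{z_0}\frac{y^3\,dy}{z_0^2\,\eps(y)},\qquad m_r^2=\frac1{f(0)} .
\end{equation}
Since $1/\zeta_0=1+Q^2/m_r^2+\dots$, the quantity $m_r$ is the mass of the wall fluctuation, the radion, to leading order~\cite{CGK}.
Up to terms of order $t^0$ we have $d_1=f(0)-f$ and $d_2=f$.
To the same accuracy $\mathcal J=\alpha(2-k)j/z=\alpha\cL f$, so that $d_3=\alpha[f-f(0)(1-z^2/z_0^2)]$.
The function $f(z)$ cancels in eq.~\eqref{D}, which leaves
\begin{equation}
D(0)=-\frac{4M(M-M_q)}{3m_r^2}+O(t^0),\qquad M_q=\alpha\av{c\,\Big(1-\frac{z^2}{z_0^2}\Big)}.
\label{weak}
\end{equation}
By eq.~\eqref{var}, $M_q=\sum_im_i\,\partial M/\partial m_i$ at fixed $v_i(z_0)$.

In the chiral limit, eq.~\eqref{weak} reproduces the known dilaton pole, whose residue is fixed by the scale Ward identity~\cite{DelDebbio}.
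This is an independent check of the scalar vertex.
It also shows that $D(0)$ diverges when the wall is not stabilized, which is why the AdS model had to be extended.

The radion mass cancels in ratios.
Since $0<M_q<\alpha$, the limiting ratios are bounded without solving eq.~\eqref{dirac}:
\begin{equation}
\frac{M_B(M_B-\alpha_B)}{M_N^2}<\lim_{t\to0}\frac{D_B(0)}{D_N(0)}<\frac{M_B^2}{M_N(M_N-\alpha_N)} .
\label{ratio}
\end{equation}
Table~\ref{tab} evaluates these bounds for the central parameters of ref.~\cite{LNAW}, which are $c_1=-0.8137$, $c_2=2.740$, $m_q=14.8$~MeV and $m_s=152.7$~MeV.
For $M_B$ we use the empirical masses to which those parameters were fitted.
In this limit every hyperon has a more negative $D$-term than the nucleon.

\begin{table}[tb]
\centering
\caption{The bounds \eqref{ratio} on the $D$-terms at weak backreaction.}
\label{tab}
\begin{tabular}{lccc}
\hline
Baryon & $M_B$ [GeV] & $\alpha_B$ [GeV] & $D_B(0)/D_N(0)$\\
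\hline
$N$ & 0.939 & 0.067 & 1\\
$\Lambda$ & 1.116 & 0.237 & 1.11 -- 1.53\\
$\Sigma$ & 1.193 & 0.312 & 1.19 -- 1.74\\
$\Xi$ & 1.318 & 0.445 & 1.30 -- 2.13\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:5}

We have derived the complete set of GFFs of the baryon octet in a hard-wall model with a stabilized wall.
The trace sum rule holds automatically, and $D(Q^2)$ is given by the overlap integral \eqref{D}.
For all backgrounds and parameters in the stated ranges, $-D(Q^2)$ is completely monotonic.
The $D$-term is therefore negative, and the shear and radial forces are positive everywhere.
If $m_s\ge m_q$ and $\sigma_s\ge\sigma_q$, the order of the octet masses also fixes the order of $A(Q^2)$ at every momentum transfer.

These are statements about the model and not about QCD itself.
They use the tree approximation, probe flavor fields coupled to $\hat g$, and a stiff wall.
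The function $\eps(z)$ is a new input that the baryon masses do not determine.
It sets the size of $D$, and it also changes $A$ from its AdS value.
We have not fitted it to data, and we have not proved an ordering of the three hyperon $D$-terms among themselves.

A natural next step is a joint fit of $\eps(z)$ and $z_0$ to the lattice results for $A$ and $D$ of the nucleon, which would turn eq.~\eqref{D} into numerical predictions for the hyperons.
It would also be useful to know whether the positivity survives the backreaction of the flavor fields.

\appendix

\section{Global analysis for wave equations}
\label{app:A}

Here we prove eqs.~\eqref{ground} and \eqref{MLR}.
Related results on the mass dependence of Schr\"odinger wave functions were obtained by Leung and Rosner~\cite{Leung}.
In this appendix we write $s=\sin2\theta$, $m=m_5$ and $L=\rho'/2\rho=\mu c-ws$.

The regular solution of eq.~\eqref{dirac} is $z^m$ times a convergent power series, and it is analytic in $M$, $\alpha$ and $\beta$.
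It has $\theta=(M-\alpha)z/(2m+1)+O(z^3)$.
Eq.~\eqref{polar} gives
\begin{equation}
\theta''=\frac{ms}{z^2}-2\beta zc-2L\theta',\qquad(\rho s)'=2\rho(Mc-w).
\label{second}
\end{equation}
For any variation of the parameters it also gives
\begin{align}
(\rho\dot\theta)'&=\rho\,(\dot M-\dot w\,c),\label{var}\\
-\tfrac12\partial_z(\dot\rho/\rho)&=-\dot L=2U\dot\theta+\dot w\,s .\label{Ldot}
\end{align}

We first identify the ground state.
The eigenvalues are the values of $M$ for which $\theta(z_0)\in\pi\mathbb Z$.
By eq.~\eqref{var}, $\theta(z_0)$ increases strictly with $M$.
On the line $\theta=0$ the slope is $\theta'=M-w$.
Hence $\theta(z_0)<0$ for $M\le\alpha$, and $\theta(z_0)>0$ for $M>w(z_0)$.
There is thus exactly one eigenvalue with $\theta(z_0)=0$, and it satisfies $M>\alpha$.
It is the lowest nonnegative eigenvalue, because for $M\ge0$ the slope on the line $\theta=-\pi/4$ is $M+\mu>0$.

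For this state $\theta$ is positive at small $z$.
The slope $M-w$ on the line $\theta=0$ decreases strictly with $z$, so a solution that comes down to this line passes below it and cannot return.
The slope $M-\mu$ on the line $\theta=\pi/4$ increases strictly, so a solution that reaches this line passes above it and cannot return.
Since $\theta(z_0)=0$, neither happens for $z<z_0$.
Therefore $0<\theta<\pi/4$ in the interior.
This proves eq.~\eqref{ground}, and it shows that $s$, $c$ and $U$ are positive there.

We need three further properties of the ground state.

\medskip\noindent
(i) \textit{If $\theta'(z)<0$, then $\theta'<0$ on $[z,z_0)$.}

At a zero of $\theta'$, eq.~\eqref{second} reads $\theta''=zc\,(m\tan2\theta/z^3-2\beta)$.
Suppose that $\theta'<0$ between two interior zeros.
The bracket is nonpositive at the first zero and decreases strictly between them.
Then $\theta''<0$ at the second zero, which is impossible.
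Since $\theta'>0$ near the origin, the claim follows.

\medskip\noindent
(ii) \textit{We have $U-M\le\beta z^2c$.}

The claim is $\alpha c+\mu s\le M$.
Where $\alpha^2+\mu^2\le M^2$, it follows from the Cauchy--Schwarz inequality.
On the remaining interval, which starts at $z=0$, let $\theta_b(z)$ be the smallest positive root of $\alpha\cos2\theta_b+\mu\sin2\theta_b=M$.
It increases with $z$, because $\mu$ decreases.
Near the origin $\theta_b\simeq(M-\alpha)z/2m>\theta$.
At a first contact we would have $\theta'=-\beta z^2c<0<\theta_b'$, which is impossible.
Hence $\theta<\theta_b$, as required.

\medskip\noindent
(iii) \textit{The function $z^2c$ increases strictly.}

We have $(z^2c)'=2z\xi$ with $\xi=c-zs\theta'$, and $\xi(z_0)=1$.
At an interior zero of $\xi$, substituting $\theta'=c/(zs)$ and eq.~\eqref{second} gives
\begin{equation}
z\xi'=m(3c^2-1)-3c-\frac{2c^3}{1-c^2}-2\alpha zsc .
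\end{equation}
This is negative for $0<c<1$ and $m\le\frac52$.
For $c\le\frac45$ the first two terms already have a negative sum.
For $c>\frac45$ their sum is at most $2$, while $2c^3/(1-c^2)>2$.
The largest zero of $\xi$ would need $\xi'\ge0$, so there is no zero and $\xi>0$.

\medskip
We now vary the ground state, for which $\dot\theta(z_0)=0$.
Eq.~\eqref{var} gives $\dot M=\av{\dot wc}$, which is positive for both $\dot w=1$ and $\dot w=z^2$.

For the variation of $\beta$ we have $\rho\dot\theta=\int_0^z\rho\,(\av{z^2c}-y^2c)\,dy$.
This is positive in the interior by (iii).
Eq.~\eqref{Ldot} then gives $\dot L<0$.

For the variation of $\alpha$ we have $\dot w=1$, and $\dot\theta$ has no fixed sign.
For a constant $\Lambda$ we define
\begin{equation}
Y_\Lambda=\rho\,(2\Lambda\dot\theta+s),\qquad f=w+(\Lambda-M)c .
\end{equation}
Eqs.~\eqref{second} and \eqref{var} give $Y_\Lambda'=2\rho(\Lambda\dot M-f)$, and $Y_\Lambda$ vanishes at both ends.
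Therefore
\begin{equation}
Y_\Lambda(z)=2\Pi(1-\Pi)(f_R-f_L),\qquad \Pi=\int_0^z\rho\,dy,
\label{Y}
\end{equation}
where the subscripts $L$ and $R$ denote $\rho$-weighted means over $(0,z)$ and $(z,z_0)$.
For $\Lambda=M$ the function $f=w$ is increasing, so $2M\dot\theta+s>0$ throughout the interior.

Fix an interior point $z$.
If $U(z)\le M$, then
\begin{equation}
-\dot L=\frac UM\,(2M\dot\theta+s)+\Big(1-\frac UM\Big)s>0 .
\end{equation}
If $U(z)>M$, we choose $\Lambda=U(z)$, so that $-\rho\dot L=Y_\Lambda$ at this point.
Here $\theta'(z)<0$, and (i) gives $c_R\ge c(z)$.
We also have $c_L\le1$ and $w_R>w(z)$.
Moreover, $L<\mu$ implies that $\rho/z^{2m}$ decreases, so $w_L\le\alpha+\beta z^2(2m+1)/(2m+3)$.
Together with (ii), these estimates give
\begin{equation}
f_R-f_L>\frac{2\beta z^2}{2m+3}-(U-M)(1-c)\ge\beta z^2\Big[\frac{2}{2m+3}-c(1-c)\Big]\ge0 .
\end{equation}
The last step uses $c(1-c)\le\frac14$ and $m\le\frac52$.
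By eq.~\eqref{Y}, $\dot L<0$ in this case too.
This completes the proof of eq.~\eqref{MLR}.

\section{Complete monotonicity of the propagators}
\label{app:B}

We first check the regularity of the solutions.
Let $W=a^3$ for $\cH$ and $W=a^3\eps$ for $\zeta$.
Because $\lambda\le1$ and $k\le2$, the functions $za$ and $\eps/z^2$ are nonincreasing.
Thus $W(y)/W(z)\le z/y$ for $y\ge z$.

Normalize the solution to one at the wall.
It then obeys the Volterra equation
\begin{equation}
f(z)=1+Q^2\int_z^{z_0}\frac{dx}{W(x)}\Big[hW_0+\int_x^{z_0}Wf\,dy\Big],
\end{equation}
with $h=0$ for $\cH$ and $h=\ell_0/\eps_0$ for $\zeta$.
The kernel is bounded.
The iteration therefore converges uniformly on $[0,z_0]$ to an entire function of $Q^2$ with nonnegative Taylor coefficients.
Dividing by $f(0)$ shows that $\cH$ and $\zeta$ are positive for $Q^2\ge0$, and analytic near this half-line uniformly in $z$.

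Eq.~\eqref{j} gives $j=O(z\ln z)$ at small $z$, so $\mathcal J=O(\ln z)$.
Since $\mathcal G=O(z_<^2)$, the integral for $d_3$ converges and vanishes at $z=0$.
These bounds also hold for complex $Q^2$ near the half-line.
All $Q^2$ derivatives of $\zeta$, $d_1$, $d_2$ and $d_3$ are therefore continuous on $[0,z_0]$, and they commute with the integrals used in the text.

The following comparison statement extends the positive-resolvent argument applied to bulk-to-boundary propagators in ref.~\cite{Mamo}.
It allows for sources, and for a wall condition that depends on $Q^2$.

\medskip\noindent
\textit{Let $f$ have the regularity just described and solve}
\begin{equation}
-f''+b(z)f'+Q^2f=S,
\end{equation}
\textit{with $b$ continuous on $(0,z_0]$ and $f|_{z=0}$ a nonnegative constant.
At the wall let either $f=0$, or $f'+hQ^2f=K$ with a constant $h\ge0$.
If $K$, and $S$ at each $z$, are completely monotonic, then so is $f$ at each $z$.}
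\medskip

Fix $Q^2>0$, and suppose first only that $S$, $K$ and $f|_{z=0}$ are nonnegative.
At a negative interior minimum we would have $f'=0$ and $f''=Q^2f-S<0$, which is impossible.
A negative minimum at the wall is excluded at once in the Dirichlet case.
In the other case it would have $f'=K-hQ^2f\ge0$.
If $f'>0$, then $f$ is smaller just inside the wall.
If $f'=0$, then $f''<0$, with the same conclusion.
Hence $f\ge0$.

Now let a subscript $N$ denote the action of $(-\partial/\partial Q^2)^N$.
For $N\ge1$, the function $f_N$ vanishes at $z=0$ and solves the same problem with
\begin{equation}
S\to S_N+Nf_{N-1},\qquad K\to K_N+Nh\,f_{N-1}(z_0).
\end{equation}
If $f_{N-1}\ge0$, both sources are nonnegative, and so $f_N\ge0$.
The statement follows by induction.

In section~\ref{sec:4} it is applied to $\zeta$ with $S=K=0$ and $h=\ell_0/\eps_0$.
It is applied to $d_1$ with $S=kj/z$, $K=j_0$ and $h=0$, and to $d_3$ with $S=\mathcal J$ and the Dirichlet condition.

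\begin{thebibliography}{99}

\bibitem{Polyakov:2002yz} M.V.~Polyakov, \emph{Generalized parton distributions and strong forces inside nucleons and nuclei}, Phys. Lett. B \textbf{555} (2003) 57 [hep-ph/0210165].

\bibitem{Polyakov:2018zvc} M.V.~Polyakov and P.~Schweitzer, \emph{Forces inside hadrons: pressure, surface tension, mechanical radius, and all that}, Int. J. Mod. Phys. A \textbf{33} (2018) 1830025 [1805.06596].

\bibitem{Hackett} D.C.~Hackett, D.A.~Pefkou and P.E.~Shanahan, \emph{Gravitational form factors of the proton from lattice QCD}, Phys. Rev. Lett. \textbf{132} (2024) 251904 [2310.08484].

\bibitem{Cao} X.-H.~Cao, F.-K.~Guo, Q.-Z.~Li and D.-L.~Yao, \emph{Dispersive determination of nucleon gravitational form factors}, arXiv:2411.13398.

\bibitem{Perevalova} I.A.~Perevalova, M.V.~Polyakov and P.~Schweitzer, \emph{On LHCb pentaquarks as a baryon-$\psi(2S)$ bound state}, Phys. Rev. D \textbf{94} (2016) 054024 [1607.07008].

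\bibitem{JiLiu} X.~Ji and Y.~Liu, \emph{Momentum-current gravitational multipoles of hadrons}, Phys. Rev. D \textbf{106} (2022) 034028 [2110.14781].

\bibitem{Ozdem} U.~\"Ozdem and K.~Azizi, \emph{Gravitational form factors of hyperons in light-cone QCD}, Phys. Rev. D \textbf{101} (2020) 114026 [2003.12588].

\bibitem{Won} H.-Y.~Won, J.-Y.~Kim and H.-Ch.~Kim, \emph{Gravitational form factors of the baryon octet with flavor SU(3) symmetry breaking}, Phys. Rev. D \textbf{106} (2022) 114009.

\bibitem{Qiu} Y.~Qiu, Z.~Liu and C.~Zhang, \emph{Gravitational form factors of the baryon octet and flavor dependence in an NJL quark--diquark model}, arXiv:2611.01948.

\bibitem{AbidinCarlson} Z.~Abidin and C.E.~Carlson, \emph{Nucleon electromagnetic and gravitational form factors from holography}, Phys. Rev. D \textbf{79} (2009) 115003 [0903.4818].

\bibitem{MamoZahed} K.A.~Mamo and I.~Zahed, \emph{Nucleon mass radii and distribution: holographic QCD, lattice QCD and GlueX data}, arXiv:2103.03186; \emph{$J/\psi$ near threshold in holographic QCD: A and D gravitational form factors}, Phys. Rev. D \textbf{106} (2022) 086004 [2204.08857].

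\bibitem{Fujita} M.~Fujita, Y.~Hatta, S.~Sugimoto and T.~Ueda, \emph{Nucleon D-term in holographic QCD}, arXiv:2206.06578.

\bibitem{Sugimoto} S.~Sugimoto and T.~Tsukamoto, \emph{Energy-momentum tensor and D-term of baryons in top-down holographic QCD}, arXiv:2503.19492.

\bibitem{HJJ} A.~Hippel\"ainen, N.~Jokela and M.~J\"arvinen, \emph{Gravitational form factors of the proton in the improved holographic QCD model}, arXiv:2601.14939.

\bibitem{HJJpion} A.~Hippel\"ainen, N.~Jokela and M.~J\"arvinen, \emph{Gravitational form factors of pions in V-QCD}, arXiv:2611.35855; A.~Hippel\"ainen, \emph{Gravitational form factors of $\rho$ and $a_1$ mesons in V-QCD}, arXiv:2611.17961.

\bibitem{LiuD} Z.~Liu, \emph{Pion and kaon D terms from holographic QCD and coupled-channel dispersion relations}, arXiv:2608.14347.

\bibitem{Mamo} K.A.~Mamo, \emph{Glueball gravitational form factors in dynamical holography}, arXiv:2610.08545.

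\bibitem{LNAW} Z.~Liu, H.~Nakajima, H.~Abuki and A.~Watanabe, \emph{Gravitational form factors of the baryon octet in holographic QCD}, JHEP \textbf{03} (2026) 051 [2512.00322].

\bibitem{Hong} D.K.~Hong, T.~Inami and H.-U.~Yee, \emph{Baryons in AdS/QCD}, Phys. Lett. B \textbf{646} (2007) 165 [hep-ph/0609270].

\bibitem{Chamblin} H.A.~Chamblin and H.S.~Reall, \emph{Dynamic dilatonic domain walls}, Nucl. Phys. B \textbf{562} (1999) 133 [hep-th/9903225].

\bibitem{GW} W.D.~Goldberger and M.B.~Wise, \emph{Modulus stabilization with bulk fields}, Phys. Rev. Lett. \textbf{83} (1999) 4922 [hep-ph/9907447].

\bibitem{DFGK} O.~DeWolfe, D.Z.~Freedman, S.S.~Gubser and A.~Karch, \emph{Modeling the fifth dimension with scalars and gravity}, Phys. Rev. D \textbf{62} (2000) 046008 [hep-th/9909134].

\bibitem{CGK} C.~Cs\'aki, M.L.~Graesser and G.D.~Kribs, \emph{Radion dynamics and electroweak physics}, Phys. Rev. D \textbf{63} (2001) 065002 [hep-th/0008151].

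\bibitem{Batell} B.~Batell and T.~Gherghetta, \emph{Dynamical soft-wall AdS/QCD}, Phys. Rev. D \textbf{78} (2008) 026002 [0801.4383].

\bibitem{Erlich} J.~Erlich, E.~Katz, D.T.~Son and M.A.~Stephanov, \emph{QCD and a holographic model of hadrons}, Phys. Rev. Lett. \textbf{95} (2005) 261602 [hep-ph/0501128].

\bibitem{KiritsisNitti} E.~Kiritsis and F.~Nitti, \emph{On massless 4D gravitons from asymptotically AdS$_5$ space-times}, Nucl. Phys. B \textbf{772} (2007) 67 [hep-th/0611344].

\bibitem{Widder} D.V.~Widder, \emph{The Laplace Transform}, Princeton University Press (1941), chapter IV.

\bibitem{Kanitscheider} I.~Kanitscheider and K.~Skenderis, \emph{Universal hydrodynamics of non-conformal branes}, JHEP \textbf{04} (2009) 062 [0901.1487].

\bibitem{Tong} X.-B.~Tong, J.-P.~Ma and F.~Yuan, \emph{Perturbative calculations of gravitational form factors at large momentum transfer}, JHEP \textbf{10} (2022) 046 [2203.13493].

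\bibitem{DelDebbio} L.~Del Debbio and R.~Zwicky, \emph{Dilaton and massive hadrons in a conformal phase}, arXiv:2112.11363.

\bibitem{Leung} C.N.~Leung and J.L.~Rosner, \emph{Mass dependence of Schr\"odinger wavefunctions}, J. Math. Phys. \textbf{20} (1979) 1435.

\end{thebibliography}

\end{document}
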